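\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\jx}{\langle x\rangle}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Zero energy asymptotics by integration by parts]{Zero energy resolvent asymptotics for slowly decaying potentials by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fournais and Skibsted on limiting absorption at zero energy for attractive long-range potentials with positive virial. It includes their H\"older exponents and their bounds on all powers of the resolvent, and needs no spherical symmetry. The microlocal estimates of the original proof are replaced by one weighted energy identity for an approximately dilated operator.
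\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

This paper concerns the behaviour near $\zeta=0$ of $R(\zeta)=(H-\zeta)^{-1}$, where $H=-\Delta+V$ acts on $L^2(\mathbb R^d)$, $d\ge1$, and $V$ is comparable at infinity to $-|x|^{-\mu}$ with $0<\mu<2$. After work of Yafaev \cite{Ya} and Nakamura \cite{Na}, Fournais and Skibsted \cite{FS} showed that a virial condition suffices for $R(\lambda\pm i0)$ to have an expansion in non-negative integer powers of $\lambda$ as $\lambda\to0^+$. Their proof uses a degenerate Mourre theory, an energy-dependent Weyl calculus, the Fefferman--Phong inequality and a system of eight resolvent estimates that is propagated from each power to the next.

Parts of the result have since been revisited. Uniform bounds for the first power can be obtained by the method of the weakly conjugate operator \cite{Ri,BG}. Skibsted \cite{Sk} sharpened the bound of \cite{FS} to Besov spaces, taking their theorem as an input. The closest elementary treatment is due to Ito and Tagawa \cite{IT}. It needs only two derivatives of the potential and also gives radiation conditions. However, it assumes a radial leading part and a bounded perturbation, reaches a smaller range of H\"older exponents, and does not cover higher powers. Our purpose is to give an elementary proof in the general case.

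Put $\jx=(1+x^2)^{1/2}$ and $s_0=\frac12+\frac\mu4$, and for $0<\theta<\pi$ let
$$\Gamma_\theta=\{\zeta\in\mathbb C:\ 0<|\zeta|\le1,\ 0<\arg\zeta<\theta\}.$$
The following two statements are Theorems 1.1 and 1.2 of \cite{FS}. The wording of condition (6) is discussed in Remark \ref{rem:uc}.

\begin{thm}[Limiting absorption principle]\label{thm:lap}
Let $0<\mu<2$ and $V=V_1+V_2$, with $V_1,V_2$ real. Assume that for some $\ep_1,\ep_2,\delta,R>0$:
\begin{enumerate}[\quad\normalfont(1)]
\item $V_1\le-\ep_1\jx^{-\mu}$.
\item $|\partial^\alpha V_1|\le C_\alpha\jx^{-\mu-|\alpha|}$ for every multi-index $\alpha$.
\item The virial $W=-2V_1-x\cdot\nabla V_1$ obeys $W\ge-\ep_2V_1$.
\item $V_2(-\Delta+i)^{-1}$ is compact.
\item $|V_2(x)|\le C|x|^{-1-\mu/2-\delta}$ for $|x|>R$.
\item Unique continuation from infinity holds: for $0\le\lambda\le1$ the equation $H\psi=\lambda\psi$ has no compactly supported solution $0\ne\psi\in H^2(\mathbb R^d)$.
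\end{enumerate}
Let $0<\theta<\pi$ and $s_0<s<s_0+\delta$, and let $\gamma\in(0,1]$ satisfy $\gamma<s(1+\mu/2)^{-1}-1/2$. Then
\begin{equation}\label{eq:holder}
\|\jx^{-s}(R(\zeta)-R(\zeta'))\jx^{-s}\|\le C|\zeta-\zeta'|^\gamma,\qquad\zeta,\zeta'\in\Gamma_\theta.
\end{equation}
Consequently $\jx^{-s}R(\zeta)\jx^{-s}$ and its adjoint $\jx^{-s}R(\bar\zeta)\jx^{-s}$ are bounded on $\Gamma_\theta$ and converge in norm as $\zeta\to0$ in $\Gamma_\theta$.
\end{thm}

\begin{thm}[Iterated resolvents]\label{thm:iter}
Assume in addition that $V_2$ has compact support, and put $k=\jx^{1+\mu/2}$. For all $m\in\mathbb N$, $\ep>0$ and $\theta\in(0,\pi)$ the function
$$\zeta\mapsto k^{-(m-1/2)-\ep}R(\zeta)^mk^{-(m-1/2)-\ep}$$
is bounded on $\Gamma_\theta$ and has a norm continuous extension to $\overline{\Gamma}_\theta$.
\end{thm}

Since $\partial_\zeta^jR=j!\,R^{j+1}$, Taylor's formula turns Theorem \ref{thm:iter} into the complete asymptotic expansion at zero.

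\begin{remark}\label{rem:uc}
In \cite{FS} condition (6) is written down for $\lambda=0$ only, and the absence of positive eigenvalues is quoted as known in the proof \cite[Subsection 5.1]{FS}. In \cite[Subsection 1.1]{Sk} the condition is applied at every $\lambda\ge0$. We have put this input into the statement, and we do not derive the case $\lambda>0$ from the case $\lambda=0$. This excludes no potential for which the conclusion holds, because a function $\psi$ as in (6) makes $\langle\psi,R(\zeta)\psi\rangle=\|\psi\|^2/(\lambda-\zeta)$ unbounded on $\Gamma_\theta$.

If (6) is assumed only for $\lambda=0$, our proof gives both theorems on $\Gamma_\theta\cap\{|\zeta|\le E_0\}$ for some $E_0>0$, and so all their assertions about zero energy. For $d\ge3$ and $V_2\in L^{d/2}_{\rm loc}$, condition (6) is automatic \cite{JK}.
\end{remark}

Here is the idea. At distance $L$ from the origin a classical particle has speed about $f_L=(|\zeta|+L^{-\mu})^{1/2}$, so it gets there in time $T=L/f_L\le L^{1+\mu/2}$. Each additional resolvent should cost a factor $T$. By the virial condition, a complex dilation through an angle $\ep$ produces damping at rate $\ep f_L^2$. For $\ep\approx(Lf_L)^{-1}$ this rate is $1/T$, and an energy estimate gives the desired bound for the dilated operator. The generator of dilations has size $Lf_L$ in the region $|x|\le L$, so this angle can be turned back to zero at bounded cost.

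Most ingredients are known. The differential inequality is Mourre's \cite{Mo}, with $\ep$-dependent weights as in \cite{PSS}. Replacing complex dilation \cite{AC} by a Taylor polynomial is the device of Jensen, Mourre and Perry \cite{JMP}. The quadratic estimate based on the virial, and the perturbative treatment of $V_2$, are taken over from \cite{FS}. We insert slowly varying weights in the manner of Combes and Thomas \cite{CT}; compare the use of weighted coercivity at zero energy in \cite{Wa}. The decay bootstrap in Section \ref{sec:main} goes back to Agmon \cite{Ag}.

What appears to be new is the way these tools replace microlocal analysis in Lemmas \ref{lem:scale} and \ref{lem:decay}. In particular, a method of the type of \cite{JMP} does reach the weights of Theorem \ref{thm:iter}, which was doubted in \cite[Subsection 4.1]{FS}. No result of the papers above is assumed in the proofs.

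We write $p=-i\nabla$, $A=(x\cdot p+p\cdot x)/2$, $H_1=p^2+V_1$, $R_1(\zeta)=(H_1-\zeta)^{-1}$ and $\nu=1-\mu/2$. The space $L^2_s$ has norm $\|g\|_s=\|\jx^sg\|$, and $\|\cdot\|_{s,-s}$ is the operator norm from $L^2_s$ to $L^2_{-s}$. Inner products are linear in the second entry, and $\mathcal S$ is the Schwartz space.

Section \ref{sec:absence} shows that solutions of finite energy have compact support. In Section \ref{sec:lap} we bound $R_1(\zeta)$, and in Section \ref{sec:iter} its powers. The potential $V_2$ is added in Section \ref{sec:main}.

\section{Absence of non-negative eigenvalues}\label{sec:absence}

We use the Kato--Agmon--Simon argument (\cite{Ka}, \cite[Theorem XIII.58]{RS}), which was adapted to zero energy in \cite[Section 2]{FS}. It becomes short in the variable $\log|x|$.

\begin{thm}\label{thm:absence}
Assume {\rm(1)--(3)} and {\rm(5)}, and let $\lambda\ge0$. Suppose that $\psi\in H^2_{\rm loc}(\mathbb R^d)$ solves $(-\Delta+V-\lambda)\psi=0$ for $|x|>R$, and that
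\begin{equation}\label{eq:finite}
\int\big(|\nabla\psi|^2+(\lambda+\jx^{-\mu})|\psi|^2\big)\,dx<\infty.
\end{equation}
Then $\psi$ has compact support.
\end{thm}

\begin{proof}
Write $x=r\omega$ with $r=e^t$, and put $u(t)=r^{(d-2)/2}\psi(r\,\cdot)$. In this proof norms and inner products are those of $L^2(\mathbb S^{d-1})$, and a prime denotes $\partial_t$. The equation reads
$$u''=(\Lambda-Q+U)u,$$
where
$$\Lambda=\tfrac14(d-2)^2-\Delta_{\mathbb S^{d-1}}\ge0,\qquad Q=r^2(\lambda-V_1),\qquad U=r^2V_2.$$
(For $d=1$ the spherical Laplacian is zero.) With $\kappa=\min(1,\ep_2/2)$ we have $Q'=r^2(2\lambda+W)\ge2\kappa Q$. Moreover $Q\to\infty$ and $U^2/Q\to0$ as $t\to\infty$, uniformly in $\omega$. By \eqref{eq:finite}, the function $\|u'\|^2+\langle u,(\Lambda+Q)u\rangle$ is integrable at $t=+\infty$.

Set $n=\|u\|^2$ and $E=\|u'\|^2+\langle u,(Q-\Lambda)u\rangle$. Since $\psi\in H^2_{\rm loc}$, the functions $n$, $n'$ and $E$ are locally absolutely continuous. For $m\ge1$ let $\Phi_m=E+\frac\kappa2n'+2m^2n$. Then
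\begin{align*}
\Phi_m'&=\kappa\|u'\|^2+\langle u,(Q'-\kappa Q+\kappa\Lambda+\kappa U)u\rangle+2\Re\langle u',(U+2m^2)u\rangle\\
&\ge\big\langle u,\big(\kappa Q+\kappa U-\kappa^{-1}(U+2m^2)^2\big)u\big\rangle,
\end{align*}
which is non-negative for large $t$, depending on $m$. As $\Phi_m$ is integrable at infinity, $\Phi_m\le0$ for large $t$.

Next let $v=e^{mt}u$, so that $v''=2mv'+(\Lambda-Q-m^2+U)v$, and put
$$E_m=\|v'\|^2+\langle v,(m^2+Q-\Lambda)v\rangle=e^{2mt}(E+mn'+2m^2n).$$
Choose $t_0>\log R$, independent of $m$, such that $U^2\le Q'$ for $t\ge t_0$. For these $t$,
$$E_m'=4m\|v'\|^2+2\Re\langle v',Uv\rangle+\langle v,Q'v\rangle\ge0.$$
Since $n$ is non-negative and integrable, there are arbitrarily large $t$ with $n'(t)\le0$. At such points $e^{-2mt}E_m=\Phi_m+(m-\frac\kappa2)n'\le0$. By monotonicity, $E+mn'+2m^2n\le0$ on all of $[t_0,\infty)$. Dividing by $m^2$ and letting $m\to\infty$ gives $n=0$ there.
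\end{proof}

\section{Limiting absorption principle for $V_1$}\label{sec:lap}

Fix $\theta\in(0,\pi)$ and an integer $N\ge1$. Constants may depend on these, on $V$ and on the exponents of the weights, but not on $\zeta\in\Gamma_\theta$ or on the parameter $\ep$ below. Put
$$f=(|\zeta|+\jx^{-\mu})^{1/2},\qquad\|u\|_*^2=\|\nabla u\|^2+\|fu\|^2,$$
and note that $\jx f\ge\jx^\nu\ge1$. For $\ep\ge0$ define
$$P=e^{-2i\ep}p^2+\sum_{j=0}^N\frac{(i\ep)^j}{j!}(x\cdot\nabla)^jV_1-\zeta.$$
Then $e^{2i\ep}P=p^2+q$, where $q=V_1-i\ep W-e^{2i\ep}\zeta+O(\ep^2\jx^{-\mu})$. We have $W\ge\ep_1\ep_2\jx^{-\mu}$, and $\sin(\arg\zeta+2\ep)>\ep$ when $4\ep\le\pi-\theta$. Hence there is $\ep_0\in(0,1)$ such that for $0\le\ep\le\ep_0$
\begin{equation}\label{eq:q}
|q|\le Cf^2,\qquad-\Im q\ge c\,\ep f^2,\qquad\sup_x\Im q<0.
\end{equation}

By the last inequality, $P:H^2\to L^2$ has an inverse $G$. For fixed $\zeta$ it is smooth in $\ep\in[0,\ep_0]$, and $G=R_1(\zeta)$ at $\ep=0$. Commuting with $x$ and $p$ shows that $G$ and $G^*$ preserve $\mathcal S$, where all the computations below take place.

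We have $[p^2,A]=-2ip^2$, and $[Z,A]=ix\cdot\nabla Z$ for a function $Z$. Therefore $\partial_\ep P=[P,A]-\ep^NY$ with $Y=(ix\cdot\nabla)^{N+1}V_1/N!$, and so
\begin{equation}\label{eq:ode}
\partial_\ep G=[G,A]+\ep^NGYG,\qquad|Y|\le Cf^2.
\end{equation}

\begin{lemma}[Energy estimates]\label{lem:energy}
Let $a>0$ be smooth and polynomially bounded, with $|\nabla a|\le\kappa fa$. For $u\in\mathcal S$ put $S=\langle a^2u,Pu\rangle$. Then
\begin{equation}\label{eq:real}
\|a\nabla u\|^2\le2|S|+C(1+\kappa^2)\|afu\|^2.
\end{equation}
There is $c_0>0$ such that if $0<\ep\le\ep_0$ and $\kappa\le c_0\ep$, then
\begin{gather}
\ep\big(\|a\nabla u\|^2+\|afu\|^2\big)\le C\big(|\Im S|+\ep|S|\big),\label{eq:quad}\\
\|afGfa^{-1}\|\le C/\ep.\label{eq:conj}
\end{gather}
The constants are independent of $a$, and the same bounds hold for $P^*$ and $G^*$.
\end{lemma}

\begin{proof}
Integration by parts gives
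$$e^{2i\ep}S=\|a\nabla u\|^2+\int qa^2|u|^2\,dx+2\langle u\nabla a,a\nabla u\rangle.$$
The last term has modulus at most $2\kappa\|afu\|\|a\nabla u\|$. By \eqref{eq:q} the real part yields \eqref{eq:real}, and the imaginary part yields
$$c\,\ep\|afu\|^2\le|\Im S|+2\ep|S|+\kappa\big(\|afu\|^2+\|a\nabla u\|^2\big).$$
For small $c_0$ these two inequalities imply \eqref{eq:quad}. Then \eqref{eq:conj} follows from $|S|\le\|afu\|\|af^{-1}Pu\|$. Finally, $P^*$ is the complex conjugate of $P$.
\end{proof}

We now run Mourre's argument with a multiplication operator as the regularizing weight. Let
$$J=(1+\ep\jx^\nu)^{-1},\qquad B_\ep=JGJ,$$
and for $g\in L^2$ let
$$F_g=\langle g,B_\ep g\rangle,\qquad X_g=\ep^{1/2}\big(\|GJg\|_*+\|G^*Jg\|_*\big).$$
By \eqref{eq:quad} with $a=1$, and density,
\begin{equation}\label{eq:X}
X_g^2\le C\big(|\Im F_g|+\ep|F_g|\big).
\end{equation}
For $|\alpha|\le\frac12$ put $s(\alpha)=s_0+\nu\alpha$, so that $s(-\frac12)=\frac\mu2$ and $s(\frac12)=1$.

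\begin{lemma}\label{lem:mourre}
Let $|\alpha|,|\beta|\le\frac12$, $\|g\|_{s(\alpha)}\le1$ and $\|h\|_{s(\beta)}\le1$. Then $|\langle h,B_{\ep_0}g\rangle|\le C$, and for $0<\ep\le\ep_0$
\begin{gather}
|\partial_\ep\langle h,B_\ep g\rangle|\le C\big(\ep^{\beta-1}X_g+\ep^{\alpha-1}X_h+X_gX_h\big),\label{eq:diff}\\
X_g\le C(1+\ep^\alpha)\quad\text{if }\alpha\ne0.\label{eq:Xbound}
\end{gather}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:conj} with $a=1$, since $f^{-1}\le\jx^{\mu/2}$. For \eqref{eq:diff} we may by density take $g,h\in\mathcal S$. With $u=GJg$ and $v=G^*Jh$, equation \eqref{eq:ode} gives
\begin{align*}
\partial_\ep\langle h,B_\ep g\rangle={}&\langle(\partial_\ep J)h,u\rangle+\langle v,(\partial_\ep J)g\rangle\\
&+\langle Av,Jg\rangle-\langle Jh,Au\rangle+\ep^N\langle v,Yu\rangle.
\end{align*}
Here $|\partial_\ep J|\le f\jx J$ and $\|\jx^{-1}Au\|\le C\|u\|_*$. So the right side is bounded by
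$$C\big(\|Jh\|_1\|u\|_*+\|Jg\|_1\|v\|_*+\ep\|u\|_*\|v\|_*\big).$$
From $J\le(\ep\jx^\nu)^{\alpha-1/2}$ we get $\|Jg\|_1\le\ep^{\alpha-1/2}$, and likewise $\|Jh\|_1\le\ep^{\beta-1/2}$. This proves \eqref{eq:diff}.

Now take $h=g$, $\beta=\alpha$ and $y=(1+|F_g|)^{1/2}$. By \eqref{eq:X} we have $X_g\le Cy$, so \eqref{eq:diff} gives $|\partial_\ep y|\le C(\ep^{\alpha-1}+y)$ almost everywhere. Since $y(\ep_0)\le C$, Gronwall's inequality yields $y\le C(1+\ep^\alpha)$.
\end{proof}

\begin{cor}\label{cor:lap}
Let $0<\alpha\le\frac12$ and $s=s(\alpha)$. For $0\le\ep\le\ep_0$,
$$\|B_\ep\|_{s,-s}\le C,\qquad\|B_\ep-R_1(\zeta)\|_{s,-s}\le C\ep^\alpha.$$
\end{cor}

\begin{proof}
For $\beta=\alpha$ the right side of \eqref{eq:diff} is at most $C\ep^{\alpha-1}$. Integrate, using the bound at $\ep_0$ and the strong convergence $B_\ep\to R_1(\zeta)$ as $\ep\to0$.
\end{proof}

\section{Iterated resolvents for $V_1$}\label{sec:iter}

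\subsection{Statement and reduction to one length scale}

\begin{thm}\label{thm:V1}
Let $m\in\mathbb N$, $0\le\gamma\le1$ and $s>(m-\frac12+\gamma)(1+\frac\mu2)$. Then for $\zeta,\zeta'\in\Gamma_\theta$
$$\|R_1(\zeta)^m\|_{s,-s}\le C,\qquad\|R_1(\zeta)^m-R_1(\zeta')^m\|_{s,-s}\le C|\zeta-\zeta'|^\gamma.$$
\end{thm}

This follows from a localized bound. Let $\chi_L$ be the characteristic function of $\{\jx\le L\}$.

\begin{lemma}\label{lem:scale}
Let $m\in\mathbb N$ and $b=\jx^{-s_1}$ with $s_0<s_1\le1$. Then
$$\|\chi_L\,bR_1(\zeta)^mb\,\chi_L\|\le CL^{(m-1)(1+\mu/2)},\qquad L\ge1,\ \zeta\in\Gamma_\theta.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:V1}]
The set $\Gamma_\theta$ is convex, and $\partial_\zeta R_1^m=mR_1^{m+1}$. Apply the lemma for $m$ and $m+1$, and use $\min(1,y)\le y^\gamma$. With $s_2=(m-1+\gamma)(1+\frac\mu2)$ this gives
$$\|\chi_L\,b(R_1(\zeta)^m-R_1(\zeta')^m)b\,\chi_L\|\le CL^{s_2}|\zeta-\zeta'|^\gamma.$$
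Choose $s_1$ with $s-s_1>s_2$, and decompose $\mathbb R^d$ into the shells $2^{i-1}\le\jx<2^i$, $i\ge1$. The $(i,j)$ block of $\jx^{-s}(R_1(\zeta)^m-R_1(\zeta')^m)\jx^{-s}$ has norm at most
$$C2^{-(s-s_1)(i+j)}\,2^{s_2\max(i,j)}|\zeta-\zeta'|^\gamma,$$
which is summable in $i$ and $j$. The same summation bounds $R_1(\zeta)^m$ itself.
\end{proof}

The rest of the section proves Lemma \ref{lem:scale}. All constants will be independent of $L$. Let $\ell=1+2/\nu$, and use the operators of Section \ref{sec:lap} with a fixed $N\ge\ell m$. Put
$$f_L=(|\zeta|+L^{-\mu})^{1/2},\qquad T=L/f_L,\qquad\rho=1+\jx/L,$$
and parametrize the angle by
$$\ep=\tau/(Lf_L),\qquad0<\tau\le\ep_0.$$
Then $Lf_L\ge1$ and $\ep\le\tau$. Since $\jx\le L\rho$,
\begin{equation}\label{eq:compare}
f\ge f_L\rho^{-\mu/2},\qquad\jx f\le Lf_L\rho,\qquad\jx f^{-1}\le T\rho^2.
\end{equation}
For an operator $B$ write $|B|_n=\|\rho^{-n}bBb\rho^{-n}\|$, a quantity that decreases in $n$. As $J^{-1}\le1+\ep\jx f\le2\rho$, Corollary \ref{cor:lap} gives
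\begin{equation}\label{eq:one}
|G|_1\le C.
\end{equation}

\subsection{A bound at positive angle}

Set
$$w=\ep^{1/2}f,\qquad\sigma=(1+\eta\tau\rho^\nu)^{2/\nu},\qquad\eta=c_0/(2m).$$
By \eqref{eq:compare},
\begin{equation}\label{eq:sigma}
|\nabla\sigma|\le2\eta\ep f\sigma,\qquad1\le\sigma\le C\rho^2,\qquad(w^2\sigma)^{-1}\le CT\tau^{-\ell}.
\end{equation}
For the last bound, multiply $w^2\ge\tau T^{-1}\rho^{-\mu}$ by $\sigma\ge(\eta\tau)^{2/\nu}\rho^2$. The first bound shows that \eqref{eq:quad} and \eqref{eq:conj} apply to $a=\sigma^j$ for $0\le j\le m$. For these $j$, and with $n_0=4m+1$, we claim that
\begin{equation}\label{eq:three}
\|\sigma^jwGw\sigma^{-j}\|+\|\sigma^jwGb\rho^{-n_0}\|+\|\rho^{-n_0}bGw\|\le C.
\end{equation}
The first term is bounded by \eqref{eq:conj}. For the second, use \eqref{eq:quad} with $a=\sigma^m$ and $u=G\sigma^{-2m}b\rho^{-1}\varphi$, where $\varphi\in\mathcal S$. Together with \eqref{eq:one} it gives
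$$\|\sigma^mwu\|^2\le C|\langle\rho^{-1}bu,\varphi\rangle|\le C\|\varphi\|^2.$$
This suffices, since $\sigma^{2m}\le C\rho^{4m}$. The third term is the adjoint form of the same bound for $G^*$, with $j=0$.

For bounded functions $Z_1,\dots,Z_j$, $1\le j\le m$, we have the factorization
$$GZ_1G\cdots Z_jG=(Gw)\frac{Z_1}{w^2\sigma}(\sigma wGw\sigma^{-1})\frac{Z_2}{w^2\sigma}(\sigma^2wGw\sigma^{-2})\cdots\frac{Z_j}{w^2\sigma}(\sigma^jwG).$$
Hence $|GZ_1G\cdots Z_jG|_{n_0}\le C\prod_i\|Z_i/(w^2\sigma)\|_\infty$ by \eqref{eq:three}. A factor $Z_i=1$ contributes at most $CT\tau^{-\ell}$, and a factor $Z_i=Y$ at most $C/\ep$. Recalling \eqref{eq:one}, we obtain
\begin{equation}\label{eq:rough}
|G^j|_{n_0}+\ep\,|G^iYG^{j+1-i}|_{n_0}\le C(T\tau^{-\ell})^{j-1},\qquad1\le i\le j\le m.
\end{equation}
This has the right power of $T$. It remains to remove the singularity at $\tau=0$.

\subsection{Return to angle zero}

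Let $n\ge n_0$ and $a=b\rho^{-n-2}$. The weight $a\jx$ satisfies $|\nabla(a\jx)|\le Ca\le Cfa\jx$, so \eqref{eq:real} applies to it. Using $|Au|\le|x||\nabla u|+\frac d2|u|$ and then \eqref{eq:compare}, we find for $u\in\mathcal S$
\begin{align*}
\|aAu\|&\le C\big(\|a\jx fu\|+\|a\jx f^{-1}Pu\|\big)\\
&\le C\big(Lf_L\|b\rho^{-n}u\|+T\|b\rho^{-n}Pu\|\big).
\end{align*}
Take $u=G^ja\varphi$, and argue in the same way with $P^*$ and $G^*$. Since $Lf_L\ge1$, it follows that for $2\le j\le m$
\begin{equation}\label{eq:comm}
(Lf_L)^{-1}\big|[G^j,A]\big|_{n+2}\le C\big(|G^j|_n+T|G^{j-1}|_n\big).
\end{equation}

By \eqref{eq:ode} and the product rule,
\begin{equation}\label{eq:odej}
\partial_\tau G^j=(Lf_L)^{-1}[G^j,A]+\tau^{-1}\ep^{N+1}\sum_{i=1}^jG^iYG^{j+1-i}.
\end{equation}
By \eqref{eq:rough} and the choice of $N$, the last term is bounded in $|\cdot|_{n_0}$ by $C\tau^{N-1-\ell(j-1)}T^{j-1}\le CT^{j-1}$. Put
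$$M_n(\tau)=\max_{1\le j\le m}T^{1-j}|G^j|_n.$$
For $j\ge2$ integrate \eqref{eq:odej} from $\tau$ to $\ep_0$, using \eqref{eq:comm} in the integrand and \eqref{eq:rough} at the endpoint $\ep_0$. For $j=1$ use \eqref{eq:one}. The result is
$$M_{n+2}(\tau)\le C_n\Big(1+\int_\tau^{\ep_0}M_n(\tau')\,d\tau'\Big),\qquad n\ge n_0.$$
By \eqref{eq:rough} we may start from $M_{n_0}(\tau)\le C\tau^{1/2-N}$. After $N$ applications of the inequality we reach $M_{n_0+2N}(\tau)\le C$. Letting $\tau\to0$ gives
$$|R_1(\zeta)^m|_{n_0+2N}\le CT^{m-1}.$$
Since $\rho\le2$ on the support of $\chi_L$, and $T\le L^{1+\mu/2}$, Lemma \ref{lem:scale} is proved. \qed

\section{Proof of main results}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:lap}}\label{sub:lap}

By Theorem \ref{thm:V1}, for every $s>s_0$ the function $R_1(\zeta):L^2_s\to L^2_{-s}$ extends continuously to $\overline\Gamma_\theta$. We denote its value at $\lambda\in[0,1]$ by $R_1(\lambda+i0)$. The first step is to show that an outgoing solution with no flux has improved decay.

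\begin{lemma}\label{lem:decay}
Let $0\le\lambda\le1$, $s_0<s\le1$, $g\in L^2_s$ and $\psi=R_1(\lambda+i0)g$. Suppose that $\Im\langle g,\psi\rangle=0$. Then $\psi\in L^2_{-t}$ for all $t>2s_0-s$. If $s=1$, then $\psi$ satisfies \eqref{eq:finite}.
\end{lemma}

\begin{proof}
We use Section \ref{sec:lap} with $N=1$. Write $s=s(\alpha)$ with $0<\alpha\le\frac12$, and normalize $\|g\|_s=1$. For $\zeta\in\Gamma_\theta$ consider
$$z(\ep)=(\ep+|\Im F_g|)^{1/2}.$$
By Corollary \ref{cor:lap}, $F_g$ and $z$ are bounded, so \eqref{eq:X} gives $X_g\le Cz$. Also $\ep^{\alpha-1}z\ge1$. Thus \eqref{eq:diff} implies $|\partial_\ep z^2|\le C\ep^{\alpha-1}z$ almost everywhere, and integration yields
$$X_g\le C\big(z(0)+\ep^\alpha\big).$$

Let $\zeta\to\lambda$ in $\Gamma_\theta$. The number $z(0)^2=\Im\langle g,R_1(\zeta)g\rangle$ is positive and tends to zero by hypothesis. Put $\ep_\zeta=z(0)^{1/\alpha}$ and $\psi_\zeta=B_{\ep_\zeta}g$. Then $\psi_\zeta\to\psi$ in $L^2_{-s}$ by Corollary \ref{cor:lap}, and
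\begin{equation}\label{eq:gain}
X_g\le C\ep^\alpha\qquad\text{for }\ep_\zeta\le\ep\le\ep_0.
\end{equation}

Take $-\alpha<\beta<0$ and $\|h\|_{s(\beta)}\le1$. By \eqref{eq:Xbound}, $X_h\le C\ep^\beta$. So on $[\ep_\zeta,\ep_0]$ the right side of \eqref{eq:diff} is at most $C\ep^{\alpha+\beta-1}$, which is integrable at zero. Hence $|\langle h,\psi_\zeta\rangle|\le C$, and in the limit $\psi\in L^2_{-s(\beta)}$. As $s(-\alpha)=2s_0-s$, the first assertion follows.

If $s=1$, then $\alpha=\frac12$, and \eqref{eq:gain} gives $\|GJg\|_*\le C$ at $\ep=\ep_\zeta$. Since $J\le1$ and $|\nabla J|\le\jx^{-1}\le f$, also $\|\psi_\zeta\|_*\le C$. Weak lower semicontinuity on each ball yields \eqref{eq:finite}.
\end{proof}

Now let $s_0<s<s_0+\delta$, and choose $t\in(s_0,s]$ with $s+t<2s_0+\delta$. The operator $\jx^{s+t}V_2(p^2+1)^{-1}$ is compact, by (4) on $|x|\le R$ and by (5) outside. Since $\jx^{-t}(p^2+1)^{-1}\jx^t$ is bounded from $L^2$ to $H^2$, it follows that $V_2(p^2+1)^{-1}:L^2_{-t}\to L^2_s$ is compact. The identity
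\begin{equation}\label{eq:elliptic}
R_1(\zeta)=(p^2+1)^{-1}\big(I+(1+\zeta-V_1)R_1(\zeta)\big)
\end{equation}
therefore shows that $K(\zeta)=V_2R_1(\zeta)$ extends to a norm continuous family of compact operators on $L^2_s$, indexed by $\overline\Gamma_\theta$.

We claim that $I+K(\zeta)$ is injective. For non-real $\zeta$ this follows from $I+K(\zeta)=(H-\zeta)R_1(\zeta)$, since $H$ is self-adjoint on $H^2$ by (4). Let $\zeta=\lambda\in[0,1]$, suppose that $g+K(\lambda)g=0$, and put $\psi=R_1(\lambda+i0)g$. By \eqref{eq:elliptic}, $\psi\in H^2_{\rm loc}$ and
$$(H_1-\lambda)\psi=g=-V_2\psi.$$
In particular $\langle g,\psi\rangle=-\int V_2|\psi|^2\,dx$ is real. If $g\in L^2_{s'}$ with $s_0<s'\le1$, then Lemma \ref{lem:decay} and (5) give $g=-V_2\psi\in L^2_{s'+\delta/2}$. After finitely many steps $g\in L^2_1$, and so $\psi$ satisfies \eqref{eq:finite}. By Theorem \ref{thm:absence}, $\psi$ has compact support. Then $\psi=0$ by (6), and $g=0$.

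By the Fredholm alternative, $D(\zeta)=(I+K(\zeta))^{-1}$ exists on $L^2_s$. It is continuous, hence bounded, on the compact set $\overline\Gamma_\theta$. Complex conjugation gives the same bound on the reflected sector. For non-real $\zeta$ we have $R(\zeta)=R_1(\zeta)D(\zeta)$. Thus for $g,h\in L^2_s$ and $\zeta,\zeta'\in\Gamma_\theta$,
\begin{align*}
\langle h,(R(\zeta)-R(\zeta'))g\rangle&=(\zeta-\zeta')\langle R(\bar\zeta)h,R(\zeta')g\rangle\\
&=\big\langle D(\bar\zeta)h,(R_1(\zeta)-R_1(\zeta'))D(\zeta')g\big\rangle.
\end{align*}
Now \eqref{eq:holder} follows from Theorem \ref{thm:V1} with $m=1$. \qed

\medskip
Condition (6) at a given $\lambda$ was used only to invert $I+K(\lambda)$. If it is known only at $\lambda=0$, then $D(\zeta)$ still exists near $\zeta=0$ by continuity. This proves the local statement in Remark \ref{rem:uc}, here and in the next subsection.

\subsection{Proof of Theorem \ref{thm:iter}}

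Let $s=(m-\frac12+\ep)(1+\frac\mu2)$. Since $V_2$ has compact support, (5) holds for every $\delta$, and Subsection \ref{sub:lap} applies with $t=s$. By Theorem \ref{thm:V1} with a small $\gamma>0$, the derivatives
$$\partial_\zeta^jR_1=j!\,R_1^{j+1}:L^2_s\to L^2_{-s},\qquad0\le j\le m-1,$$
extend continuously to $\overline\Gamma_\theta$. By \eqref{eq:elliptic}, so do the derivatives of $K:L^2_s\to L^2_s$ up to order $m-1$. The same then holds for $D$, because $\partial_\zeta D=-D(\partial_\zeta K)D$. Hence
$$R(\zeta)^m=\frac1{(m-1)!}\,\partial_\zeta^{m-1}\big(R_1(\zeta)D(\zeta)\big):L^2_s\to L^2_{-s}$$
extends continuously to $\overline\Gamma_\theta$, and in particular is bounded there. \qed

\end{document}
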